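\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\et}{\tilde{\eta}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Large deviations of $\et_m(1/2+it)$]{Large deviations for iterated integrals of the logarithm of the Riemann zeta-function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the frequency with which the $m$-th iterated integral of $\log\zeta$ on the critical line exceeds $V$, in a given direction, with the corresponding probability for the random Euler product. Unconditionally, the ratio is $1+o(1)$ in the range $V\le(\log T)^{m/(2m+1)+o(1)}$ where Inoue estimated the logarithm of the frequency. It is at least $1+o(1)$ for all $V=o(\sqrt{\log T}/(\log\log T)^{m+1/2})$. In particular, the exponent $1/3$ in Tsang's $\Omega_-$-theorem for $S_1(t)$ can be replaced by $1/2$. The Riemann Hypothesis gives the asymptotic formula in a slightly longer range.
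\end{abstract}

\maketitle

\section{\textbf{Introduction and the statement of results}}

Let $m$ be a positive integer. This paper is about large values on the critical line of
\[
\et_m(s)=\frac1{(m-1)!}\int_0^\infty u^{m-1}\log\zeta(s+u)\,du,
\]
the $m$-th iterated integral of the logarithm of the Riemann zeta-function. The logarithm is continued from $+\infty$ along horizontal lines. We write $\rho=\beta+i\gamma$ for the nontrivial zeros, and we ignore the null set of heights $t=\gamma$. By Littlewood's formula, $\Re\et_1(1/2+it)=\pi S_1(t)$, where $S_1$ is a primitive of $S(t)=\pi^{-1}\Im\log\zeta(1/2+it)$. For $\theta\in\RR$, put
\[
\sS_{m,\theta}(T,V)=\{t\in[T,2T] : \Re e^{-i\theta}\et_m(1/2+it)>V\}.
\]
Throughout, all constants, including those implied by the word ``large'', depend at most on $m$.

Inoue \cite[Theorem 1]{In} proved that, for large $T$ and $V$ with
\begin{equation}\label{old-range}
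V\le a\Big(\frac{\log T}{(\log\log T)^{2m+2}}\Big)^{\frac m{2m+1}},
\end{equation}
where $a>0$ is a small constant, one has
\begin{gather}
\frac1T\meas\sS_{m,\theta}(T,V)=\exp\big(-2m4^mV^2(\log V)^{2m}(1+R_0)\big),\label{old}\\
R_0\ll\frac{V^{2m+1}(\log V)^{2m(m+1)}}{(\log T)^m}+\sqrt{\frac{\log\log V}{\log V}}.\notag
\end{gather}
He raised the problem of treating larger $V$, with a view to unconditional $\Omega$-results with exponent $1/2$, and noted that he could not enlarge the range even under the Riemann Hypothesis (RH).

A second problem is to estimate the measure itself rather than its logarithm. Let $X(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle, and extend $X$ multiplicatively to the positive rationals. Define
\[
Z=\Re e^{-i\theta}\sum_p\sum_{r\ge1}\frac{X(p)^r}{r^{m+1}p^{r/2}(\log p)^m},
\qquad \Psi_{m,\theta}(V)=\PP(Z>V).
\]
On a fixed line $1/2<\sigma<1$, asymptotic formulas in terms of this model are due to Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} for $\log|\zeta|$, and to Endo, Inoue and Mine \cite[Theorem 2]{EIM} for $\et_m$. In the remark following their theorem, the latter authors leave open the case $\sigma=1/2$, and propose \eqref{old-range} as the range to aim for.

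The following theorem addresses both problems. Here and below, $\kappa=1$; if RH is true, we may instead take $\kappa=\log\log T$.

\begin{theorem}\label{main}
There are positive constants $a_1,a_2$ such that, for all $\theta\in\RR$ and all large $T,V$ with
\begin{equation}\label{range}
V\le a_1\frac{\sqrt{\log T}}{(\log\log T)^{m+1/2}},
\end{equation}
we have
\[
\frac1T\meas\sS_{m,\theta}(T,V)=\Psi_{m,\theta}(V)(1+R)+E,
\]
where
\begin{equation}\label{R}
|R|\le\frac12,\qquad R\ll\frac{V(\log V)^{2m}}{(\log T)^{1/2}(\log\log T)^{m-1/2}},
\end{equation}
and
\[
0\le E\le\exp\Big(-a_2\kappa\,\big(V(\log T)^m\big)^{\frac1{m+1}}\Big).
\]
\end{theorem}

The main term is described by the next proposition, in which $M(z)=\EE e^{zZ}$.

\begin{proposition}\label{model}
For large $V$, the equation $(\log M)'(x)=V$ has a unique real solution $x$, and $x\asymp V(\log V)^{2m}$. As $V\to\infty$,
\begin{equation}\label{saddle}
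\Psi_{m,\theta}(V)\sim\frac{M(x)e^{-xV}}{x\sqrt{2\pi(\log M)''(x)}}\asymp M(x)e^{-xV}\frac{(\log x)^m}{x},
\end{equation}
and
\begin{equation}\label{logPsi}
\Psi_{m,\theta}(V)=\exp\Big(-2m4^mV^2\big(\log V+m\log\log V+O(1)\big)^{2m}\Big).
\end{equation}
\end{proposition}

Comparing $E$ with the main term gives our first corollary.

\begin{corollary}\label{two}
There is a constant $a_3>0$ such that, for all $\theta$ and all large $T,V$ with
\begin{equation}\label{two-range}
V\le a_3\,\kappa^{\frac{m+1}{2m+1}}\Big(\frac{\log T}{(\log\log T)^{2m+2}}\Big)^{\frac m{2m+1}},
\end{equation}
we have $\frac1T\meas\sS_{m,\theta}(T,V)=\Psi_{m,\theta}(V)(1+R)$, where $R$ satisfies \eqref{R}.
\end{corollary}

With $\kappa=1$ this solves the problem of Endo, Inoue and Mine, with a relative error that is a negative power of $\log T$. It also sharpens \eqref{old} to $R_0=(2m^2\log\log V+O(1))/\log V$, with no term depending on $T$. Under RH the range goes beyond \eqref{old-range} by an unbounded factor.

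Since $E\ge0$, the lower bound holds in the whole range \eqref{range}.

\begin{corollary}\label{lower}
Unconditionally, for all $\theta$ and all large $T,V$ satisfying \eqref{range},
\[
\frac1T\meas\sS_{m,\theta}(T,V)\ge\exp\Big(-2m4^mV^2\big(\log V+m\log\log V+O(1)\big)^{2m}\Big).
\]
In particular,
\[
\Re e^{-i\theta}\et_m(\tfrac12+it)=\Omega_\pm\Big(\frac{\sqrt{\log t}}{(\log\log t)^{m+1/2}}\Big),
\qquad S_1(t)=\Omega_\pm\Big(\frac{\sqrt{\log t}}{(\log\log t)^{3/2}}\Big).
\]
\end{corollary}

The exponent of $\log t$ obtained in \cite{In} is $m/(2m+1)$. For $S_1(t)$, the $\Omega_+$-estimate above is due to Tsang \cite{Ts93}, while his $\Omega_-$-estimate \cite{Ts86} is $(\log t)^{1/3}(\log\log t)^{-4/3}$. Under RH, estimates that are larger than ours by a factor $\sqrt{\log\log\log t}$ are known for certain $\theta$ \cite{BS,CM}; see also \cite{Zh}.

One expects Corollary \ref{two} to hold throughout \eqref{range}. We prove the lower bound there, but we do not prove the upper bound beyond \eqref{two-range}. The following proposition shows what such an upper bound would entail.

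\begin{proposition}\label{converse}
Let $T$ be large and $1\le V\le\sqrt{\log T}$. Put $\lambda=4(m+1)(V(\log T)^m)^{1/(m+1)}$. Each of the following sets has measure $\ll\sup_\theta\meas\sS_{m,\theta}(T,V)$:
\begin{enumerate}
\item[(i)] the set of $t\in[T,2T-1]$ for which $[t,t+\lambda/\log T]$ contains no ordinate of a zero;
\item[(ii)] when $m=1$, the set of $t\in[T+1,2T-1]$ with $|S(t)|>\lambda$.
\end{enumerate}
\end{proposition}

For $\lambda$ of this size, the best bounds we know for the frequency of $|S(t)|>\lambda$ have the form $e^{-c\kappa\lambda}$. They come from the moment methods of \cite{Ts86} and, under RH, \cite{So}. By (ii), enlarging \eqref{two-range} for $m=1$ by a factor $K\to\infty$ would improve them to $\exp(-cK^{3/2}\kappa\lambda)$. By (i), enlarging it for any $m$ by a power of $\log T$ would give the bound $\exp(-\lambda^{1+c})$ for the frequency of gaps of length $\lambda/\log T$. To our knowledge this is open even under RH.

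We finish with an outline of the method. The restriction \eqref{old-range} arises because the set where $\et_m$ is far from a sum over primes is removed according to its Lebesgue measure, which must then be smaller than $T\Psi_{m,\theta}(V)$. We instead measure this set against a weight that imitates $e^{xZ}$. The main step is a zero density estimate for this weight (Lemma \ref{density}), valid for $x$ as large as a constant times $(\log T)^{1/2}(\log\log T)^{m-1/2}$. It uses a mollifier whose cutoff is so smooth that, even under the weight, the mollified second moment loses only a power of $\log T$. For the upper bound we lengthen the sum over primes step by step and stop at the first length where something fails.

Several ingredients are borrowed. The splitting of the primes into blocks, the truncated exponentials and the stopping argument come from Harper \cite{Ha} and Radziwi\l\l\ and Soundararajan \cite{RS}. The approximation by primes away from zeros is Selberg's \cite{Se}, and the detection of zeros by a mollifier and convexity is classical. The saddle-point method and the use of Beurling--Selberg functions follow \cite{LLR,EIM}. Hagen and Heap \cite{HH} have recently treated large deviations in Selberg's central limit theorem by retaining information on the sum over primes inside the exceptional set; there the analogue of $x$ is bounded.

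\section{\textbf{Preliminaries}}

We write $L=\log T$, $\ell=\log\log T$ and $F(t)=\Re e^{-i\theta}\et_m(1/2+it)$. The positive constants $c,C$ may change from line to line. Sums over primes are estimated by the prime number theorem. We use Hoeffding's lemma \cite{Ho}: a real random variable with $|\xi|\le b$ satisfies $\EE e^\xi\le\exp(\EE\xi+b^2/2)$. For independent $\xi_p$ of mean zero with $|\xi_p|\le b_p$, it implies
\begin{equation}\label{khin}
\Big\|\sum\xi_p\Big\|_n\ll\Big(n\sum b_p^2\Big)^{1/2}\qquad(n\ge1).
\end{equation}

Put $a_p=p^{-1/2}(\log p)^{-m}$ for primes $p$, and write $Z=\sum_pg_p$, where $g_p$ collects the powers of $X(p)$. Then
\[
\EE g_p=0,\quad |g_p|\le2a_p,\quad \EE g_p^2\ge\tfrac12a_p^2,\quad
g_p=a_p\Re e^{-i\theta}X(p)+O(a_p/\sqrt p).
\]
As $\sum a_p^2<\infty$, the series converges almost surely, and $M(z)=\prod_pM_p(z)$ is entire, where $M_p(z)=\EE e^{zg_p}$. For real $x$ we have $M_p(x)\ge1$. Let $\PP_x$ be the probability measure with density $e^{xZ}/M(x)$. Under it the $g_p$ are still independent, and $Z$ has mean $(\log M)'(x)$ and variance $\tau^2=(\log M)''(x)$.

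\begin{lemma}\label{tilt}
Let $x$ be large. Then $\tau\asymp(\log x)^{-m}$ and $(\log M)'(x)\asymp x(\log x)^{-2m}$. Under $\PP_x$, the variable $Z-(\log M)'(x)$ has a density $f_x$, and
\begin{equation}\label{llt}
\tau f_x(\tau v)=(2\pi)^{-1/2}e^{-v^2/2}+o(1)\qquad(x\to\infty)
\end{equation}
uniformly in $v$ and $\theta$. Moreover, with $y=x^2(\log x)^{-2m}$,
\begin{equation}\label{logM}
\log M(x)=\frac{x^2}{8m(\log y)^{2m}}+O\Big(\frac{x^2}{(\log x)^{2m+1}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $g_p$ with respect to $\arg X(p)$ is $O(1)$, so $M_p(x)\gg x^{-1}e^{x\max g_p}$. Hence $\PP_x(g_p<\max g_p-3x^{-1}\log x)\ll x^{-2}$, and $\Var_x g_p\ll x^{-2}(\log x)^2$. The primes $p\le x$ therefore contribute $O(x^{-1}\log x)$ to $\tau^2$. The others contribute at most $4\sum_{p>x}a_p^2\ll(\log x)^{-2m}$. If $p>x^2$, then $e^{xg_p}/M_p(x)\asymp1$, and so $\Var_xg_p\gg a_p^2$. This proves $\tau^2\asymp(\log x)^{-2m}$, and integration gives the estimate for $(\log M)'$.

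The sum of the third absolute central moments of the $g_p$ under $\PP_x$ is $\ll x^{-1}\log x+\sum_{p>x}a_p^3=o(\tau^3)$. By Lyapunov's theorem, $(Z-\EE_xZ)/\tau$ tends to the standard normal law. Let $u$ be real, let $p>(x+|u|)^2$, and let $g_p'$ be an independent copy of $g_p$. Then $|u(g_p-g_p')|\le1$, whence
\[
|\EE_xe^{iug_p}|^2=\EE_x\cos(u(g_p-g_p'))\le1-cu^2a_p^2 .
\]
Thus $|\EE_xe^{iuZ}|\le\exp(-cu^2(\log(x+|u|))^{-2m})$, and in particular
\[
|\EE_xe^{iwZ/\tau}|\le\exp\big(-cw^2(\log(2+|w|))^{-2m}\big).
\]
Fourier inversion and dominated convergence give \eqref{llt}.

The proof of \eqref{logM} is that of \cite[Lemma 3]{In}. We have $\log M(x)=\sum_p\log I_0(xa_p)+O(x)$, where $I_0$ is the modified Bessel function. For $p\le y$ use $0\le\log I_0(u)\le u$, and for $p>y$ use $\log I_0(u)=u^2/4+O(u^4)$. Both $x\sum_{p\le y}a_p$ and $x^4\sum_{p>y}a_p^4$ are $\ll x^2(\log x)^{-2m-1}$, while $\sum_{p>y}a_p^2=(1+O(1/\log y))/(2m(\log y)^{2m})$.
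\end{proof}

By a \emph{polynomial of height at most $B$} we mean a sum $W=\sum c(a/b)X(a/b)$ over coprime positive integers with $ab\le B$. We write $W(t)$ for its value at $X(p)=p^{-it}$. The height of a product is at most the product of the heights, and $|c(a/b)|\le\EE|W|$. There are at most $B^2$ terms, and $|\log(a/b)|\ge1/B$ when $a\ne b$. Termwise integration therefore gives, for height at most $T^{1/10}$,
\begin{equation}\label{mean}
\frac1T\int_T^{2T}W(t)\,dt=\EE W+O(T^{-1/2}\EE|W|).
\end{equation}
From now on $N=T^{1/50}$.

\begin{lemma}\label{twisted}
Let $W\ge0$ be a polynomial of height at most $T^{1/10}$ involving only primes $p\le N$. Then
\begin{multline*}
\frac1T\int_{T/2}^{5T/2}W(t)|\zeta(\tfrac12+it)|^2dt\\
\ll L^C\sup_{|\alpha|\le1/L}\EE\Big[W\exp\Big(\Re\sum_{p\le N}2\Re(p^{-1/2-\alpha})X(p)\Big)\Big]+T^{-2/5}\EE W.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\gamma_0$ be Euler's constant. Bettin, Chandee and Radziwi\l\l\ \cite[Theorem 1]{BCR} proved that, for a fixed smooth $\phi$ supported in $[1,2]$ and bounded coefficients $d_n$ supported on $n\le T^{1/10}$,
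\begin{multline*}
\int|\zeta(\tfrac12+it)|^2\Big|\sum_n\frac{d_n}{n^{1/2+it}}\Big|^2\phi(t/T)\,dt\\
=\sum_{a,b}\frac{d_a\overline{d_b}}{[a,b]}\int\Big(\log\frac{t(a,b)^2}{2\pi ab}+2\gamma_0\Big)\phi(t/T)\,dt+O(T^{1/3+o(1)}).
\end{multline*}
By a partition of unity, we may use a fixed $\phi\ge0$ with compact support in $(0,\infty)$ and $\phi\ge1$ on $[1/2,5/2]$. Polarizing with the sums $a^{-s}+\omega b^{-s}$, $\omega^4=1$, we obtain for coprime $a,b$ with $ab\le T^{1/10}$ that
\[
\int|\zeta(\tfrac12+it)|^2\Big(\frac ab\Big)^{-it}\phi(t/T)\,dt
=\frac1{\sqrt{ab}}\int\Big(\log\frac t{2\pi ab}+2\gamma_0\Big)\phi(t/T)\,dt+O(T^{2/5}).
\]
So the quantity to be bounded is $\ll L|\Phi(0)|+|\Phi'(0)|+T^{-2/5}\EE W$, where $\Phi(\alpha)=\sum c(a/b)(ab)^{-1/2-\alpha}$. Let $|\alpha|\le1/L$ and $y_p=p^{-1/2-\alpha}$. The Fourier expansion of the Poisson kernel gives
\[
\Phi(\alpha)=\EE\Big[W\prod_{p\le N}\frac{1-y_p^2}{(1-y_pX(p))(1-y_p\overline{X(p)})}\Big].
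\]
The factor at $p$ has modulus $\exp(\Re((y_p+\overline{y_p})X(p))+O(1/p))$. Cauchy's estimate for $\Phi'(0)$ completes the proof.
\end{proof}

For $L\le Y\le\exp(2L^{9/10})$, let $\mc Z(Y)$ be the set of $t\in[T,2T]$ for which there is a zero with
\[
\beta-\tfrac12>2/\log Y\qquad\text{and}\qquad|\gamma-t|\le Y^{3(\beta-1/2)}.
\]

\begin{lemma}\label{selberg}
For $Y$ in this range there are two polynomials $D_1,D_2$, each of the form $\sum_{p\le Y^3}d(p)p^{-1/2}(\log p)X(p)$ with $|d(p)|\le1$, such that for $t\in[T,2T]\setminus\mc Z(Y)$,
\[
\et_m(\tfrac12+it)-\sum_{2\le n\le Y}\frac{\Lambda(n)}{n^{1/2+it}(\log n)^{m+1}}
\ll\frac{L+|D_1(t)|+|D_2(t)|}{(\log Y)^{m+1}}.
\]
\end{lemma}

\begin{proof}
Put $\delta=4/\log Y$ and $s_1=1/2+\delta+it$. Since $t\notin\mc Z(Y)$, Selberg's abscissa $\sigma_{Y,t}$ equals $1/2+\delta$. His estimates \cite[Section 4]{Se} then read
\begin{gather}
\frac{\zeta'}\zeta(\tfrac12+u+it)=-\sum_{n\le Y^3}\frac{\Lambda_Y(n)}{n^{1/2+u+it}}+O(Y^{-u/2}B)\qquad(u\ge\delta),\label{s1}\\
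\sum_\rho\frac\delta{|s_1-\rho|^2}\ll B,\qquad\text{where }B=L+\Big|\sum_{n\le Y^3}\frac{\Lambda_Y(n)}{n^{s_1}}\Big|.\label{s2}
\end{gather}
Here $0\le\Lambda_Y(n)\le\Lambda(n)$, with $\Lambda_Y(n)=\Lambda(n)$ for $n\le Y$. Integrating by parts,
\[
\et_m(\tfrac12+it)=-\frac1{m!}\int_0^\infty u^m\frac{\zeta'}\zeta(\tfrac12+u+it)\,du.
\]
We have $\frac1{m!}\int_\delta^\infty u^mn^{-u}du=(\log n)^{-m-1}+O(\delta^{m+1})$, which is $O(\delta^{m+1})$ for $n>Y$. By \eqref{s1}, the range $u\ge\delta$ thus contributes the sum over $n\le Y$ in the statement, plus
\[
C\delta^{m+1}\sum_{n\le Y^3}\frac{d(n)\Lambda(n)}{n^{1/2+it}}+O(\delta^{m+1}B),
\]
with coefficients $|d(n)|\le1$ independent of $t$.

For $s=1/2+u+it$ with $0\le u\le\delta$, the partial fraction formula and \eqref{s1} give
\[
\frac{\zeta'}\zeta(s)=\sum_\rho\Big(\frac1{s-\rho}-\frac1{s_1-\rho}\Big)+O(B).
\]
Write $\rho=1/2+it+\delta z$, so that $z$ is not real. The contribution of $\rho$ to the integral is
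\[
\delta^m\int_0^1v^m\Big(\frac1{v-z}-\frac1{1-z}\Big)dv\ll\frac{\delta^m}{|1-z|^2}=\frac{\delta^{m+2}}{|s_1-\rho|^2}.
\]
This is clear if $|1-z|\ge2$. Otherwise it follows from
\[
\int_0^1\frac{v^m\,dv}{v-z}=O(1)+z^m\int_0^1\frac{dv}{v-z}\ll1+\big|\log|1-z|\big|,
\]
where we used $m\ge1$. By \eqref{s2}, the range $u\le\delta$ contributes $O(\delta^{m+1}B)$. Finally, proper prime powers contribute $O(\log Y)=O(L)$ to each of the two remaining sums over $n\le Y^3$.
\end{proof}

We now construct the weights. Let $1\le V\le\sqrt L$, and let $\e>0$ be a small constant, to be fixed shortly. Put
\[
H=\e L^{1/2}\ell^{m-1/2},\qquad U=(VL^m)^{\frac1{m+1}},\qquad
Y_j=L^{6\cdot2^j},\qquad U_j=\frac L{\log Y_j}
\]
for $0\le j\le J$, where $J$ is the least index with $\log Y_J\ge L^{9/10}$. Then $J\ll\ell$ and $U_j\ge L^{1/10}/2$. Define the real number $j_0$ by $U_j=2^{j_0-j}U$. Since $L^{1/2}\le U\le L^{1-1/(2m+2)}$, we have $j_0\asymp\ell$. Let $K_j$ be the least even integer with
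\begin{equation}\label{K}
K_j\ge\e U_j\big(2^{-j/2}+2^{-|j-j_0|/2}\big)+L^{1/20}.
\end{equation}
If $\e\le1/1250$, summing the geometric series gives
\begin{equation}\label{height}
\prod_{j\le J}Y_j^{2K_j}\le T^{25\e}\le T^{1/50}.
\end{equation}
Let $\mc P_0$ be the set of primes up to $Y_0$, and $\mc P_j$ the set of primes in $(Y_{j-1},Y_j]$ for $j\ge1$. Put
\[
G_j=\Re e^{-i\theta}\sum_{p\in\mc P_j}\ \sum_{\substack{r\ge1\\ p^r\le Y_j^2}}\frac{X(p)^r}{r^{m+1}p^{r/2}(\log p)^m},
\qquad P_j=G_0+\dots+G_j.
\]
The omitted prime powers have $r\ge3$ and $p^r>L^{12}$. The sum of $p^{-r/2}$ over them is $O(L^{-2})$, so
\begin{equation}\label{Pj}
P_j=\sum_{p\le Y_j}g_p+O(L^{-2}).
\end{equation}

For $n\ge L^{1/20}$ we have $\|G_j\|_{2n}\ll\sqrt n(\log Y_j)^{-m}$. When $j\ge1$ this is \eqref{khin}. When $j=0$, estimate the primes $p\le n$ trivially, apply \eqref{khin} to the rest, and use $\log n\gg\log Y_0$. Also $H^2(\log Y_j)^{-2m}\le\e^22^{-j}U_j\le\e2^{-j/2}K_j$. Hence we can fix $\e=\e(m)$ so that, for integers $n\ge K_j$,
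\begin{equation}\label{Q}
\big\|(2eHG_j/n)^n\big\|_2\le(C\e2^{-j/2})^{n/2}\le e^{-(j+1)n/6}.
\end{equation}

Let $\chi_j$ be the indicator function of $2H|G_j|\le K_j$, and put
\[
Q_j=\Big(\frac{2eHG_j}{K_j}\Big)^{K_j},\qquad \mc E_j(z)=\sum_{0\le n<K_j}\frac{(zG_j)^n}{n!}.
\]
Then $1-\chi_j\le Q_j$, and
\begin{equation}\label{taylor}
|\chi_je^{zG_j}-\mc E_j(z)|\le Q_j\qquad(|z|\le2H).
\end{equation}
Indeed, put $y=2H|G_j|$ and $K=K_j$. The left side is at most the sum of $y^n/n!$ over $n\ge K$ if $y\le K$, and over $n<K$ if $y>K$. In either case it is at most $(y/K)^K\sum_nK^n/n!=Q_j$.

For $0\le x\le H$ and $-1\le k\le J$, define
\[
w_j=\mc E_j(x)+2Q_j,\qquad W_k=\prod_{0\le j\le k}w_j,
\]
with $W_{-1}=1$. By \eqref{height}, $W_k$ has height at most $T^{1/50}$. By \eqref{taylor},
\begin{equation}\label{w}
\chi_je^{xG_j}+Q_j\le w_j\le e^{xG_j}+3Q_j.
\end{equation}
Finally, let $\mc A_k$ be the set of $t\in[T,2T]$ with $\chi_0(t)=\dots=\chi_k(t)=1$. On this set $e^{xP_k(t)}\le W_k(t)$. The next four lemmas are uniform in $x$, $k$ and $V$.

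\begin{lemma}\label{expo}
For every finitely supported complex sequence $(b_p)$,
\[
\EE\Big[W_k\exp\Big(\Re\sum_pb_pX(p)\Big)\Big]\ll M(x)\exp\Big(\frac12\sum_p|b_p|^2+Cx\sum_pa_p|b_p|\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi_j=\Re\sum_{p\in\mc P_j}b_pX(p)$ and $B_j=\sum_{p\in\mc P_j}(|b_p|^2/2+Cxa_p|b_p|)$. Under the measure with density $e^{xG_j}/\EE e^{xG_j}$, the $X(p)$ are independent and have means $O(xa_p)$. This is trivial if $xa_p>1$, and otherwise the density of $X(p)$ is $1+O(xa_p)$. Hoeffding's lemma gives $\EE e^{xG_j+\xi_j}\le e^{B_j}\EE e^{xG_j}$. By the Cauchy--Schwarz inequality, \eqref{Q} and $I_0(2u)\le e^{u^2}$, we also have $\EE[Q_je^{\xi_j}]\le e^{B_j-K_j/6}$. As $\EE e^{xG_j}\ge1$, it follows that
\[
\EE[w_je^{\xi_j}]\le e^{B_j}(1+3e^{-K_j/6})\EE e^{xG_j}.
\]
Multiply over $j\le k$, and note that $\prod_{j\le k}\EE e^{xG_j}\ll M(x)$ by \eqref{Pj}. Each prime outside these blocks contributes the independent factor $I_0(|b_p|)\le e^{|b_p|^2/4}$.
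\end{proof}

\begin{lemma}\label{complex}
For $z=x+iu$ with $|u|\le H$,
\[
\frac1T\int_{\mc A_J}e^{zP_J(t)}dt=M(z)+O(M(x)L^{-3/4}).
\]
\end{lemma}

\begin{proof}
By \eqref{taylor} and \eqref{w}, both $|\chi_je^{zG_j}|$ and $|\mc E_j(z)|$ are at most $w_j$. Changing one factor at a time, we get
\[
\Big|\prod_j\chi_je^{zG_j}-\prod_j\mc E_j(z)\Big|\le\sum_jQ_j\prod_{k\ne j}w_k .
\]
By \eqref{mean}, \eqref{height}, \eqref{Q} and independence, the mean of the right side over $[T,2T]$ is $\ll M(x)\sum_je^{-K_j/6}$. The mean of $\prod_j\mc E_j(z)$ is $\prod_j\EE\mc E_j(z)+O(T^{-1/2}M(x))$. Moreover, \eqref{Q} gives
\[
|\EE\mc E_j(z)-\EE e^{zG_j}|\le\sum_{n\ge K_j}\EE|2eHG_j/n|^n\ll e^{-K_j/6}.
\]
Changing one factor at a time again, and using $1\le\EE e^{xG_j}$ and $|\EE e^{zG_j}|\le\EE e^{xG_j}$, we find that the left side in the lemma is $\EE e^{zP_J}+O(M(x)L^{-1})$. By \eqref{Pj},
\[
\EE e^{zP_J}=\prod_{p\le Y_J}M_p(z)+O(M(x)HL^{-2}).
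\]
For $p>Y_J$ we have $M_p(z)=1+O(H^2a_p^2)$, and $H^2\sum_{p>Y_J}a_p^2\ll H^2L^{-9/5}\ll L^{-3/4}$. The lemma follows.
\end{proof}

The next lemma is the weighted zero density estimate.

\begin{lemma}\label{density}
For $0\le j\le J$,
\[
\frac1T\int_{\mc Z(Y_j)}W_k(t)\,dt\ll M(x)e^{-cU_j}.
\]
\end{lemma}

\begin{proof}
\emph{The mollifier.} Let $\psi$ be the convolution of the indicator function of $[-3/4,3/4]$ with the uniform probability measures on all the intervals $[-c_0n^{-5/4},c_0n^{-5/4}]$, $n\ge1$, where $c_0\zeta(5/4)=1/4$. Then $0\le\psi\le1$, $\psi=1$ on $[-1/2,1/2]$, and $\psi=0$ outside $(-1,1)$. The Fourier transform of the $n$-th measure has modulus at most $1/2$ when $n\le(c_0|u|/2)^{4/5}$. Therefore
\[
\psi(y)=\int_\RR\widehat\psi(u)e^{-iuy}du,\qquad\widehat\psi(u)\ll\exp(-c|u|^{4/5}).
\]
Put $\mc M(s)=\sum_n\mu(n)\psi(\log n/\log N)n^{-s}$. The polynomial whose value at $t$ is $\mc M(1/2+it)$ is
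\[
\mc M_X=\int_\RR\widehat\psi(u)\prod_{p\le N}\Big(1-\frac{X(p)}{p^{1/2+iu/\log N}}\Big)du.
\]
We have $|\mc M_X|^2\le4N$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{MX}
|\mc M_X|^2\ll L^C\int_\RR|\widehat\psi(u)|\exp\Big(-2\Re\sum_{p\le N}\frac{X(p)}{p^{1/2+iu/\log N}}\Big)du.
\end{equation}

\emph{The critical line.} We claim that, for $|h|\le T/2$,
\begin{equation}\label{line}
\frac1T\int_T^{2T}W_k(t)\,|(\zeta\mc M)(\tfrac12+it+ih)|^2dt\ll L^CM(x).
\end{equation}
Apply Lemma \ref{twisted} to the polynomial with values $W_k(t-h)|\mc M(1/2+it)|^2$, which has height at most $T^{3/50}$. The last term in that lemma is $\ll T^{-2/5}NM(x)\ll M(x)$. In the first term, insert \eqref{MX} and rotate each $X(p)$ by $p^{-ih}$. This leaves expectations of the kind in Lemma \ref{expo}, with $p\le N$ and
\[
|b_p|=2\big|\Re(p^{-1/2-\alpha})-p^{-1/2-iu/\log N}\big|\ll\frac1{\sqrt p}\min\Big(1,\frac{(1+|u|)\log p}L\Big).
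\]
Thus $\sum|b_p|^2\ll\ell$. Since $\min(1,y)\le y^{2/3}$ and $x\le L^{2/3}$,
\[
x\sum_pa_p|b_p|\ll(1+|u|)^{2/3}\sum_p\frac1{p(\log p)^{m-2/3}}\ll(1+|u|)^{2/3}.
\]
The integral of $|\widehat\psi(u)|\exp(C(1+|u|)^{2/3})$ converges, and \eqref{line} follows.

\emph{Convexity.} Put $A(s)=\zeta(s)\mc M(s)-1$. Its Dirichlet coefficients vanish for $n\le\sqrt N$ and are bounded by the divisor function. So $A(s)\ll N^{-1/3}$ for $\Re s=2$. Fix $|h|\le T/4$. For $1/2\le\Re z\le2$, consider the function
\[
t\longmapsto e^{z^2}\,\frac{s-1}{s+1}\,A(s),\qquad s=z+it+ih,
\]
as an element of $L^2([T,2T],T^{-1}W_k(t)dt)$. It is holomorphic and bounded in $z$. On $\Re z=2$ its squared norm is $\ll N^{-2/3}M(x)$. On $\Re z=1/2$ its squared norm is $\ll L^CM(x)$, by \eqref{line} when $|\Im z|\le T/4$, and by the decay of $e^{z^2}$ otherwise. The three lines theorem at $z=1/2+\delta$ gives
\begin{equation}\label{off}
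\frac1T\int_T^{2T}W_k(t)|A(\tfrac12+\delta+it+ih)|^2dt\ll L^CM(x)N^{-4\delta/9}\le L^CM(x)T^{-\delta/120}
\end{equation}
for $0\le\delta\le1$.

\emph{Detection of zeros.} Let $Y=Y_j$ and $t\in\mc Z(Y)$, and take a zero $\rho$ as in the definition of $\mc Z(Y)$. Then $|A(\rho)|=1$. Every point $1/2+\delta+it+ih$ of the disc of radius $1/\log Y$ about $\rho$ satisfies $1/\log Y\le\delta\le1$ and $|h|\le30Y^{3\delta}$. By subharmonicity,
\[
1\le(\log Y)^2\int_{1/\log Y}^1\int_{|h|\le30Y^{3\delta}}|A(\tfrac12+\delta+it+ih)|^2dh\,d\delta .
\]
Multiply by $W_k(t)$, integrate over $\mc Z(Y)$, and use \eqref{off}. Since $Y=T^{o(1)}$, we obtain
\[
\frac1T\int_{\mc Z(Y)}W_k(t)\,dt\ll L^CM(x)\int_{1/\log Y}^1Y^{3\delta}T^{-\delta/120}d\delta\ll L^CM(x)e^{-U_j/200}.
\]
The factor $L^C$ is absorbed because $U_j\ge L^{1/10}/2$.
\end{proof}

\begin{lemma}\label{approx}
Let $C_1$ be a sufficiently large constant. For $0\le j\le J$, put
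\[
\Delta_j=C_1\Big(\frac L{(\log Y_j)^{m+1}}+\frac1{L^2}\Big)=C_1\big(2^{(j_0-j)(m+1)}V+L^{-2}\big),
\]
and let $\mc B_j=\{t\in[T,2T]:|F(t)-P_j(t)|\le\Delta_j\}$. Then
\[
\frac1T\int_{[T,2T]\setminus\mc B_j}W_k(t)\,dt\ll M(x)e^{-c\kappa U_j}.
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{selberg} with $Y=Y_j$. The terms $n\le Y$ missing from $P_j$ contribute $O(L^{-2})$. The terms of $P_j$ with $n>Y$ are proper prime powers up to $Y^2$, and contribute $O((\log Y)^{-m})$. So if $t\notin\mc B_j$, then $t\in\mc Z(Y)$, or $|D(t)|>L$ for one of $D=D_1,D_2$. The set $\mc Z(Y)$ is covered by Lemma \ref{density}, and it is empty under RH.

Put $n=\lfloor U_j/100\rfloor$ and $v=2nL^{-19/20}$. Since $y^{2n}\le(2n)^{2n}e^y$ for $y\ge0$,
\[
(|D|/L)^{2n}\le L^{-n/10}e^{v|D|}\le L^{-n/10}\sum_{\omega^4=1}\exp(2v\Re\omega D).
\]
We apply Lemma \ref{expo} with $|b_p|\le2vp^{-1/2}\log p$ for $p\le Y^3$. Here
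\[
\sum|b_p|^2\ll(v\log Y)^2\ll L^{1/10}\ll n,\qquad x\sum a_p|b_p|\ll xv\ell\ll n.
\]
The polynomial $W_k|D|^{2n}$ has height at most $T^{1/50}Y^{6n}\le T^{1/10}$. Hence \eqref{mean} gives
\[
\frac1T\int_{\substack{T\le t\le2T\\|D(t)|>L}}W_k(t)\,dt\ll\EE[W_k(|D|/L)^{2n}]\ll M(x)e^{Cn}L^{-n/10}\ll M(x)e^{-c\ell U_j}.\qedhere
\]
\end{proof}

\section{\textbf{Proofs of Proposition \ref{model} and Theorem \ref{main}}}

We abbreviate $\Psi_{m,\theta}$ to $\Psi$ and $\sS_{m,\theta}(T,V)$ to $\sS$.

\begin{proof}[Proof of Proposition \ref{model}]
The function $\log M$ is strictly convex, so Lemma \ref{tilt} gives the assertions about $x$. By the definition of $f_x$,
\begin{equation}\label{Psi}
\Psi(V)=M(x)e^{-xV}\int_0^\infty e^{-xv}f_x(v)\,dv.
\end{equation}
Since $x\tau\to\infty$, formula \eqref{saddle} follows from \eqref{llt}.

Put $B=2\log V+2m\log\log V$. For $\xi\asymp V(\log V)^{2m}$, formula \eqref{logM} becomes
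\[
\log M(\xi)=\frac{\xi^2}{8mB^{2m}}+O(V^2(\log V)^{2m-1}).
\]
The maximum of $\xi V-\log M(\xi)$ is attained at $\xi=x$, and that of $\xi V-\xi^2/(8mB^{2m})$ at $\xi=4mB^{2m}V$. Both points are $\asymp V(\log V)^{2m}$. Hence
\begin{equation}\label{legendre}
xV-\log M(x)=2mV^2B^{2m}+O(V^2(\log V)^{2m-1}).
\end{equation}
Together with \eqref{saddle}, this proves \eqref{logPsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be as in Proposition \ref{model}. By \eqref{range}, $x/H\ll a_1$, so $x\le H$ when $a_1$ is small. No constant below depends on $a_1$. Put
\[
\Theta=M(x)e^{-xV}\frac{(\log x)^m}H\asymp\Psi(V)\frac xH,\qquad\mc G=\mc A_J\cap\mc B_J.
\]
Note that $x/H$ has the order of the bound for $R$ in \eqref{R}.

\emph{Step 1: the sum over primes.} We show that, for $|\eta|\le1/H$,
\begin{equation}\label{poly}
\frac1T\meas\{t\in\mc A_J:P_J(t)>V+\eta\}=\Psi(V)+O(\Theta).
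\end{equation}
Define a finite measure on $\RR$ by
\[
\nu(I)=\frac1{TM(x)}\int_{\{t\in\mc A_J\,:\,P_J(t)-V\in I\}}e^{xP_J(t)}dt.
\]
Lemma \ref{complex} says that
\[
\int e^{iuv}d\nu(v)=\int e^{iuv}f_x(v)\,dv+O(L^{-3/4})\qquad(|u|\le H).
\]
Let $I$ be a bounded interval. The Beurling--Selberg functions \cite{Va} are a majorant and a minorant of the indicator function of $I$, at $L^1$-distance $O(1/H)$ from it, with Fourier transforms supported in $[-H,H]$. These transforms are consequently $\ll1/H+\min(|I|,1/|u|)$. Integrate the two functions against $d\nu$ and against $f_x\,dv$. As $f_x\ll(\log x)^m$ by Lemma \ref{tilt}, we get
\[
\nu(I)=\int_If_x(v)\,dv+O\Big(\frac{(\log x)^m}H+L^{-3/4}\log(2+H|I|)\Big).
\]
The left side of \eqref{poly} is $M(x)e^{-xV}$ times
\begin{align*}
\int_{(\eta,\infty)}e^{-xv}d\nu(v)&=x\int_\eta^\infty e^{-xv}\nu((\eta,v])\,dv\\
&=\int_\eta^\infty e^{-xv}f_x(v)\,dv+O\Big(\frac{(\log x)^m}H+L^{-3/4}\ell\Big),
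\end{align*}
where we used $|x\eta|\le1$. Replacing $\eta$ by $0$ costs $O((\log x)^m/H)$, and $L^{-3/4}\ell\ll1/H$. So \eqref{poly} follows from \eqref{Psi}.

\emph{Step 2: the set $\mc G$.} On $\mc G$ we have $|F-P_J|\le\Delta_J\ll L^{-4/5}$, hence $|F-P_J|\le1/H$. By Lemma \ref{approx},
\[
\frac1T\meas\{t\in\mc A_J\setminus\mc B_J:P_J(t)>V\}\le\frac{e^{-xV}}T\int_{[T,2T]\setminus\mc B_J}W_J(t)\,dt\ll\Theta.
\]
Applying \eqref{poly} with $\eta=\pm1/H$, we conclude that
\begin{equation}\label{good}
\frac1T\meas(\sS\cap\mc G)=\Psi(V)+O(\Theta).
\end{equation}

\emph{Step 3: the complement of $\mc G$.} Let $\e_1>0$ be a small constant and put $y=\min(x,\e_1\kappa U/V)$. We prove that
\begin{equation}\label{bad}
\frac1T\meas(\sS\setminus\mc G)\ll M(y)e^{-yV}\exp(-cL^{1/20}).
\end{equation}
For $t\in[T,2T]\setminus\mc G$, there is a least $j$ such that $t\notin\mc A_j\cap\mc B_j$. Let $\mc C_j$ be the set of $t$ with this value of $j$. On $\mc C_j$, either $Q_j(t)\ge1$ or $t\notin\mc B_j$. As $J\ll\ell$, it suffices to prove the bound \eqref{bad} for each set $\sS\cap\mc C_j$.

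Suppose first that $j\le j_0$. Then $U_j\ge U$, and \eqref{K} gives
\[
(j+1)K_j\ge\e(j+1)2^{(j_0-j)/2}U\gg\ell U.
\]
By \eqref{mean}, \eqref{Q}, and Lemma \ref{approx} with $x=0$ and $k=-1$,
\[
\frac1T\meas\mc C_j\ll e^{-(j+1)K_j/6}+e^{-c\kappa U_j}\ll e^{-c\kappa U}.
\]
This is sufficient when $\e_1$ is small, because $M(y)\ge1$, $yV\le\e_1\kappa U$ and $U\ge L^{1/2}$.

Now suppose that $j>j_0$, and put $q=2^{j_0-j}<1$. Every $t\in\sS\cap\mc C_j$ lies in $\mc A_{j-1}\cap\mc B_{j-1}$, so $P_{j-1}(t)>V-\Delta_{j-1}$. Form the weight $W_{j-1}$ with the parameter $y$ in place of $x$. Then $W_{j-1}(t)\ge e^{y(V-\Delta_{j-1})}$ for such $t$. Using \eqref{mean}, the independence of $W_{j-1}$ and $Q_j$, and Lemma \ref{approx}, we find that
\begin{align*}
\frac1T\meas(\sS\cap\mc C_j)
&\le\frac{e^{-yV+y\Delta_{j-1}}}T\Big(\int_T^{2T}W_{j-1}Q_j\,dt+\int_{[T,2T]\setminus\mc B_j}W_{j-1}\,dt\Big)\\
&\ll M(y)e^{-yV+y\Delta_{j-1}}\big(e^{-(j+1)K_j/6}+e^{-c\kappa U_j}\big).
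\end{align*}
Here $j\gg\ell$, $K_j\ge\e q^{3/2}U+L^{1/20}$ and $U_j=qU\ge L^{1/10}/2$. So the last bracket is $\ll\exp(-c\kappa q^2U-cL^{1/20})$. On the other hand,
\[
y\Delta_{j-1}\ll yVq^{m+1}+1\le\e_1\kappa q^2U+1.
\]
Fixing $\e_1$ sufficiently small, we obtain \eqref{bad}.

\emph{Step 4: conclusion.} If $y=x$, the right side of \eqref{bad} is $O(\Theta)$, and \eqref{good} gives the theorem with $E=0$. If $y<x$, put $E=\frac1T\meas(\sS\setminus\mc G)$. The function $\log M(\xi)-\xi V$ is convex and vanishes at $\xi=0$. By \eqref{legendre}, it is at most $-cxV$ at $\xi=x$. Therefore
\[
\log M(y)-yV\le-cyV=-c\e_1\kappa U,
\]
and \eqref{bad} gives the stated bound for $E$. In both cases $R\ll x/H\ll a_1$, so $|R|\le1/2$ when $a_1$ is small enough.
\end{proof}

\section{\textbf{Proofs of the corollaries and Proposition \ref{converse}}}

\begin{proof}[Proof of Corollary \ref{two}]
For large $T$, condition \eqref{two-range} implies \eqref{range}. It also implies
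\[
V^2(\log V)^{2m}\le V^2\ell^{2m}\le a_3^{\frac{2m+1}{m+1}}\kappa U.
\]
If $a_3$ is small, \eqref{logPsi} then gives $E\le\Psi(V)e^{-a_2\kappa U/2}$. Since $U\ge L^{1/2}$, the term $E$ can be absorbed into $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lower}]
Theorem \ref{main} gives $\meas\sS\ge T\Psi(V)/2$, and we apply \eqref{logPsi}. For the $\Omega$-estimates, take equality in \eqref{range} and use the directions $\theta$ and $\theta+\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
By the Riemann--von Mangoldt formula, the jumps of $S(t)$ are positive, and between them $\pi S'(t)=-\frac12\log t+O(1)$. Note also that $\lambda/L\le1$.

(i) Put $f(t)=\Im i^m\et_m(1/2+it)$ and $d=\lambda/((m+1)L)$. On an interval without ordinates we have $f^{(m)}=\pi S$, so $f^{(m+1)}\le-L/3$. If $t$ belongs to the set in (i), the $(m+1)$-th difference of $f$ at $t$ with step $d$ therefore has modulus at least
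\[
d^{m+1}L/3=4^{m+1}V/3>2^{m+1}V.
\]
Hence $|f(t+nd)|>V$ for some $0\le n\le m+1$. The set is thus covered by $2(m+2)$ translates of sets $\sS_{m,\theta}(T,V)$.

(ii) If $S(t)>\lambda$, then $S>\lambda/2$ on $[t,t+\lambda/L]$. If $S(t)<-\lambda$, then $S<-\lambda/2$ on $[t-\lambda/L,t]$. In either case $\pi S_1$ changes by at least $\pi\lambda^2/(2L)>2V$ across the interval. So one of its endpoints lies in $\sS_{1,0}(T,V)\cup\sS_{1,\pi}(T,V)$, and the set in (ii) is covered by three translates of this union.
\end{proof}

\end{document}
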